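\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Spin}{\mathrm{Spin}(9)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OP}{\mathbb{O}P^1}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem*{te*}{Theorem}
\newtheorem{pr}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}

\begin{document}

\title[The $\Spin$ form and its $702$ terms]{The $\Spin$ form and its $702$ terms:\\ a short proof of the Parton--Piccinni formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parton and Piccinni showed, with the aid of a computer, that Berger's integral for the canonical $8$-form of $\Spin$, multiplied by $110880/\pi^4$, has $702$ non-zero coefficients, which are coprime integers, and that it equals $\frac1{360}\tau_4(\psi)$, where $\psi$ is the matrix of K\"ahler forms. We give a short proof by hand, with all the constants. The form $\tau_4(\psi)$ is determined by one product of octonion units, and the integral by three small determinants. The $702$ terms correspond to the pairs of even subsets of $\FF_2^3$ that are translates of each other.
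\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the work of R.~Brown and A.~Gray \cite{BG} that the spin representation of $\Spin$ on $\RR^{16}=\OO^2$ preserves an $8$-form, unique up to a factor. M.~Berger \cite{Be} obtained this form as an average over the octonionic lines $l\subset\OO^2$:
\begin{equation}\label{berger}
\Phi=c\int_{\OP}p_l^*\nu_l\,dl\enspace,
\end{equation}
where $p_l$ is the orthogonal projection onto $l$ and $\nu_l$ is the volume form of $l$.

A second source of invariant forms is Th.~Friedrich's description \cite{Fr} of $\Spin$-structures through nine anticommuting symmetric involutions $\I_\alpha$. The K\"ahler forms of the complex structures $\I_\alpha\I_\beta$ fill a skew-symmetric $9\times9$ matrix $\psi$, and the coefficient $\tau_n(\psi)$ of $t^{9-n}$ in $\det(tI-\psi)$ is an invariant $2n$-form. M.~Parton and P.~Piccinni related the two constructions as follows (the conventions are fixed in Section~\ref{prel}).

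\begin{te*}[{\cite[Introduction and Theorem 7.1]{PP}}]
The form $\Phi$ has $702$ non-zero coefficients in the standard basis. The positive constant that makes them coprime integers is $c=110880/\pi^4$. With this constant,
\[
\det(tI-\psi)=t^9+\tau_4(\psi)\,t^5+\tau_8(\psi)\,t\enspace,\qquad \tau_4(\psi)=360\,\Phi\enspace,
\]
on $\RR^{16}$ and on every Riemannian manifold with a $\Spin$-structure.
\end{te*}

The proof in \cite{PP} lists the $36$ K\"ahler forms in coordinates, expands from this list $\tau_2(\psi)$ and one coefficient of $\tau_4(\psi)$, evaluates $\binom{16}{8}$ integrals with \textit{Mathematica}, and quotes the uniqueness of the invariant form.

Parts of the theorem have also been reached without a computer. The $702$ terms go back to K.~Abe and M.~Matsubara \cite{AM}. M.~Castrill\'on L\'opez, P.~Gadea and I.~Mykytyuk \cite{CGM1} proved that $\tr\psi^4$ is invariant and non-zero, by a case analysis of its summands on one octonionic line, and in \cite{CGM2} they showed that $\tr\psi^4=-4\tau_4(\psi)$. The closest work to ours is that of J.~Kotrbat\'y \cite{Ko}. He builds an invariant form from octonion-valued $4$-forms and finds its $702$ terms by hand, class by class. Its proportionality to \eqref{berger} comes from uniqueness, and we know of no earlier derivation of $c$ by hand.

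The aim of this paper is to prove the whole theorem from the basic identities of octonions and Clifford algebras, with no list of K\"ahler forms or of monomials, and without assuming uniqueness.

In Section~\ref{inv} we show that an invariant $8$-form is determined by its value on one line, and that there are no invariant forms of degree $4$ or $12$, see Corollary~\ref{unique}. These facts are classical, and a reader who grants them can skip that section. In Section~\ref{kahler} we find the value of $\tau_4(\psi)$ on a line as a sum of $8!$ equal terms, see Proposition~\ref{tau}. Section~\ref{integral} contains the main new step: the coefficients of \eqref{berger} are mean values of minors of octonion multiplication, and one Moufang identity reduces them to principal minors, see Proposition~\ref{minors}. The theorem follows in Section~\ref{main}.

Several ingredients are borrowed. The use of $\tr\psi^4$ and its restriction to a line come from \cite{CGM1,CGM2}. Anticommutation is used to produce $8!$ equal terms in \cite{Ko}, for a different form, and the Moufang identities serve there to prove invariance. The grading of $\OO$ by $\FF_2^3$ is well known, see \cite{AlM}. Proposition~\ref{casimir} is a form of the ten-dimensional Fierz identity, and also a special case of B.~Kostant's results \cite{Kos}. We apply it through the usual highest weight argument for spherical vectors.

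\section{Preliminaries and notations}\label{prel}

We refer to \cite{Ha} for the standard facts recalled here. Octonions are pairs of quaternions, with product
\begin{equation}\label{oct}
(p+qe)(p'+q'e)=(pp'-\overline{q'}q)+(q\overline{p'}+q'p)e\enspace.
\end{equation}
Let $e_0,\dots,e_7$ be the units $1,i,j,k,e,f=ie,g=je,h=ke$. We read the indices in binary, as elements of the group $G=\FF_2^3$. \emph{Indices are always added in $G$}, and \eqref{oct} gives $e_ae_b=\pm e_{a+b}$. The coordinates on $\OO^2$ are $x_a,y_a$. For $A\subset G$, the symbols $e_A$, $dx_A$, $dy_A$ denote exterior products over $A$ in increasing order.

The left and right multiplications $L_u,R_u$ have adjoints $L_{\overline u},R_{\overline u}$, and lie in $\mathrm{SO}(8)$ when $|u|=1$. Writing $L_a$ for $L_{e_a}$, we get by polarization
\begin{equation}\label{anti}
L_a^*L_b=-L_b^*L_a\enspace,\qquad L_aL_b^*=-L_bL_a^*\qquad(a\ne b)\enspace.
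\end{equation}
We also need the Moufang identity
\begin{equation}\label{moufang}
(zx)(uz)=z(xu)z\enspace.
\end{equation}

For $v=(r,u)\in\RR\times\OO=\RR^9$ consider the symmetric endomorphism
\[
\I_v=\begin{pmatrix}r&R_{\overline u}\\ R_u&-r\end{pmatrix}
\]
of $\OO^2$. The vectors $(0,e_0),\dots,(0,e_7),(1,0)$ give anticommuting involutions $\I_0,\dots,\I_8$, numbered from $1$ to $9$ in \cite{PP}. Greek indices run from $0$ to $8$, and $a,b$ from $0$ to $7$. We put
\[
J_{\alpha\beta}=\tfrac12[\I_\alpha,\I_\beta]\enspace,\qquad \psi_{\alpha\beta}(X,Y)=\langle X,J_{\alpha\beta}Y\rangle\enspace,\qquad\psi=(\psi_{\alpha\beta})\enspace.
\]
The $J_{\alpha\beta}$ span the Lie algebra of the connected group $\Spin\subset\mathrm{SO}(16)$, and conjugation by this group acts on the $\I_v$ through rotations of $v$. Thus $\Spin$ changes $\psi$ into conjugate matrices, and the forms $\tau_n(\psi)$ are invariant.

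The \emph{octonionic lines} are the $+1$-eigenspaces of the $\I_v$ with $|v|=1$. If $v=(\cos2\theta,u\sin2\theta)$, where $0\le\theta\le\pi/2$ and $u\in S^7$, the line is
\begin{equation}\label{line}
l=\{(x\cos\theta,\;xu\sin\theta)\mid x\in\OO\}\enspace.
\end{equation}
For $\theta=0$ we get $l_0=\OO\times0$. As in \cite{PP}, the space $\OP$ of lines is a round $8$-sphere of radius $\frac12$, so that
\begin{equation}\label{measure}
dl=\cos^7\theta\,\sin^7\theta\,d\theta\,du\enspace,\qquad\int_{S^7}du=\frac{\pi^4}{3}\enspace.
\end{equation}
Since $S^8$ is simply connected, the lines can be oriented continuously, and we choose $\nu_{l_0}=-dx_G$. By continuity, the isometry $\OO\to l$ in \eqref{line} then always reverses orientation, so
\begin{equation}\label{vol}
p_l^*\nu_l=-\bigwedge_{a\in G}\Big(\cos\theta\,dx_a+\sin\theta\sum_{b\in G}\langle e_au,e_b\rangle\,dy_b\Big)\enspace.
\end{equation}
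The group $\Spin$ permutes the oriented lines and preserves $dl$. Hence $\Phi$ is invariant.

\begin{re}
In \cite{PP} the lines are written $\{(x,mx)\}$, whereas the involutions used there, which are ours, have the eigenspaces $\{(x,xm)\}$. Conjugating both coordinates carries the first family, oriented by $x$, to the second family with the orientation chosen above. The theorem has to be read with this identification, which accounts for the entry $-14$ at the head of \cite[Table 2]{PP}. The other orientation would replace $\Phi$ by $-\Phi$.
\end{re}

\section{The invariant forms of $\Spin$}\label{inv}

We identify forms and multivectors by the metric. For an endomorphism $S$ of $\RR^{16}$, let $D(S)$ be its extension to $\Lambda\RR^{16}$ as a derivation. The map $D$ preserves commutators, and the $D(J_{\alpha\beta})$ annihilate invariant forms.

\begin{pr}\label{casimir}
The operator $C=\sum_\alpha D(\I_\alpha)^2-\sum_{\alpha<\beta}D(J_{\alpha\beta})^2$ acts on $\Lambda^n\RR^{16}$ as the scalar $3n(16-n)$.
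\end{pr}

\begin{proof}
Regard $n$-forms as alternating tensors and expand the squares. The terms acting twice on the same slot contribute $(9+36)n$. Each of the $n(n-1)$ ordered pairs of distinct slots contributes
\[
P=Q-\sum_{\alpha<\beta}J_{\alpha\beta}\otimes J_{\alpha\beta}=Q-\tfrac12(Q^2-9)\enspace,\qquad\text{where }Q=\sum_\alpha\I_\alpha\otimes\I_\alpha\enspace.
\]
It is therefore enough to show that $P=-3$ on $\Lambda^2\RR^{16}$.

On skew-symmetric matrices $Q$ is the map $S\mapsto\sum_\alpha\I_\alpha S\I_\alpha$. The $36+84=120$ products of two or three distinct $\I_\alpha$ are skew-symmetric. They are mutually orthogonal, because a product of between one and six distinct $\I_\alpha$ anticommutes with some $\I_\beta$ and so has trace zero. Thus they form a basis. On the double products $Q=7-2=5$, and on the triple products $Q=3-6=-3$. Both values give $P=-3$.
\end{proof}

\begin{co}\label{unique}
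An invariant form of degree $4$ or $12$ is zero. An invariant $8$-form whose restriction to $l_0$ vanishes is zero.
\end{co}

\begin{proof}
The operator $H=D(\I_8)$ acts as $p-q$ on forms of degree $p$ in the $dx_a$ and $q$ in the $dy_a$. The operators
\[
E_a=D\begin{pmatrix}0&R_{\overline e_a}\\0&0\end{pmatrix}\enspace,\qquad F_a=D\begin{pmatrix}0&0\\R_{e_a}&0\end{pmatrix}
\]
respectively raise and lower this weight by $2$. They satisfy $D(\I_a)=F_a+E_a$, $D(J_{a8})=F_a-E_a$ and $[E_a,F_a]=H$. Therefore
\[
C=H^2+16H+4\sum_aF_aE_a-\sum_{a<b}D(J_{ab})^2\enspace.
\]
Let $\omega\neq0$ be an invariant $n$-form, and let $\omega'$ be its non-zero component of largest weight $w$. The $D(J_{ab})$ preserve weights, so they annihilate $\omega'$. The component of weight $w+2$ of $(F_a-E_a)\omega=0$ gives $E_a\omega'=0$. Applying $C$ to $\omega'$ we obtain
\[
w^2+16w=3n(16-n)\enspace.
\]
For $n=4,12$ this reads $(w+8)^2=208$, which has no integer solution. For $n=8$ we have $|w|\le8$, so it forces $w=8$. Then $\omega'$ is a non-zero multiple of $dx_G$, and $\omega$ does not vanish on $l_0$.
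\end{proof}

\section{The K\"ahler forms on an octonionic line}\label{kahler}

\begin{pr}\label{tau}
We have $\det(tI-\psi)=t^9+\tau_4(\psi)t^5+\tau_8(\psi)t$, and the restriction of $\tau_4(\psi)$ to $l_0$ is $-5040\,dx_G$.
\end{pr}

\begin{proof}
The matrix $\psi$ is skew-symmetric with commuting entries, so $\tau_n=0$ for odd $n$. Corollary~\ref{unique} gives $\tau_2=\tau_6=0$. By Newton's identities,
\[
\tau_4=\tfrac12\tau_2^2-\tfrac14\tr\psi^4=-\tfrac14\tr\psi^4\enspace.
\]

Now restrict all forms to $l_0$. Then $\psi_{a8}=0$, and $2\psi_{ab}(x,x')=\langle xe_a,x'e_b\rangle-\langle x'e_a,xe_b\rangle$ is the $(a,b)$ entry of $L_x^*L_{x'}-L_{x'}^*L_x$. Omitting the last row and column, we thus have
\[
\psi=\frac12\sum_{a,b}L_a^*L_b\;dx_a\wedge dx_b\enspace,\qquad
\psi^4=\frac1{16}\sum L_{a_0}^*L_{a_1}\cdots L_{a_6}^*L_{a_7}\;dx_{a_0}\wedge\dots\wedge dx_{a_7}\enspace,
\]
where the last sum is over the orderings of $G$. Exchanging two adjacent indices changes the sign of the wedge product and, by \eqref{anti}, that of the matrix product. So all $8!$ terms are equal to $Z\,dx_G$, where $Z=-L_1L_2\cdots L_7$.

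Formula~\eqref{oct} gives $gh=-i$ and $fi=e$, whence
\[
Z(1)=-i(j(k(e(f(gh)))))=-i(jk)=1\enspace.
\]
Since $L_1,\dots,L_7$ anticommute, $Z$ commutes with each of them. Hence $Z(e_a)=L_aZ(1)=e_a$, that is, $Z=\Id$. We conclude that on $l_0$
\[
\tau_4(\psi)=-\frac14\cdot\frac{8!}{16}\cdot8\;dx_G=-7!\;dx_G\enspace.\qedhere
\]
\end{proof}

\section{The $702$ terms of the $8$-form}\label{integral}

From now on $c=110880/\pi^4$. For subsets $A,B\subset G$ with the same number $n$ of elements, let $\mu(A,B)$ be the mean value, over $u=\sum u_ae_a\in S^7$, of the minor
\[
\langle R_ue_A,e_B\rangle=\det\big(\langle e_au,e_b\rangle\big)_{a\in A,\,b\in B}\enspace,\qquad\text{whose entries are }\langle e_au,e_b\rangle=\pm u_{a+b}\enspace.
\]
Here linear maps act on $e_A$ factor by factor, and the empty minor is $1$. Define the sign $\eta(A)$ by $dx_{G\setminus A}\wedge dx_A=\eta(A)\,dx_G$. Expanding \eqref{vol} and integrating against \eqref{measure}, we get
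\begin{equation}\label{expansion}
\Phi=-\sum_{|A|=|B|}\eta(A)\,\lambda_{|A|}\,\mu(A,B)\;dx_{G\setminus A}\wedge dy_B\enspace,\qquad
\lambda_n=\frac{110880}{3}\int_0^{\pi/2}\cos^{15-n}\theta\,\sin^{7+n}\theta\,d\theta\enspace.
\end{equation}
By Euler's beta integral, $\lambda_{2m}=\frac{110880}{3}\cdot\frac{(7-m)!\,(3+m)!}{2\cdot11!}=\frac{(7-m)!\,(3+m)!}{2160}$, that is,
\begin{equation}\label{lambda}
\lambda_0=\lambda_8=14\enspace,\qquad\lambda_2=\lambda_6=8\enspace,\qquad\lambda_4=\tfrac{20}{3}\enspace.
\end{equation}

Let $\sigma(A)\in G$ be the sum of the elements of $A$. For even $n$ it is unchanged by translations, and the subsets other than $\emptyset$ and $G$ are of three kinds.
\begin{enumerate}
\item A pair with sum $s$ is one of the four translates of $\{0,s\}$. The sets with $n=6$ are the complements of pairs, and $\sigma(G\setminus A)=\sigma(A)$.
\item The sets with $n=4$ and $\sigma=0$ are the $14$ affine \emph{planes} of $G$. Each has two translates.
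\item The other $56$ sets with $n=4$ have eight translates each, since a set $\{a,a+s,b,b+s\}$ has sum zero. By linear symmetry, each of the seven non-zero sums occurs $56/7=8$ times.
\end{enumerate}
Thus \emph{an even subset that is not a plane is determined up to translation by its size and its sum}.

\begin{pr}\label{minors}
If $n$ is even and $B$ is a translate of $A$, then $\mu(A,B)=\pm\mu(A,A)$, where $\mu(A,A)$ is given in Table~\ref{terms}. In all other cases $\mu(A,B)=0$.
\end{pr}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Subset $A$} & $\mu(A,A)$ & $\lambda_n$ & \textbf{Coefficient in $\Phi$} & \textbf{Subsets $\times$ translates}\\ \hline
$n=0,8$ & $1$ & $14$ & $-14$ & $2\times1=2$\\ \hline
$n=2,6$ & $1/4$ & $8$ & $\pm2$ & $56\times4=224$\\ \hline
$n=4$, a plane & $3/10$ & $20/3$ & $\pm2$ & $14\times2=28$\\ \hline
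$n=4$, not a plane & $3/20$ & $20/3$ & $\pm1$ & $56\times8=448$\\ \hline
\end{tabular}
\medskip
\caption{The non-zero terms of $\Phi$.}\label{terms}
\end{table}

\begin{proof}
\emph{Translations.} Let $0\ne s\in G$. The map $T_s(y)=e_sye_s$ changes the signs of $e_0$ and $e_s$, and fixes the other units. Moreover $L_se_A=\varepsilon(s,A)\,e_{A+s}$ for a sign $\varepsilon(s,A)$. Identity~\eqref{moufang} says that $R_{ue_s}L_s=T_sR_u$. Apply this to $e_A$, pair with $e_B$ and take the mean. Since $u\mapsto ue_s$ is an isometry of $S^7$,
\begin{equation}\label{shift}
\varepsilon(s,A)\,\mu(A+s,B)=(-1)^{|B\cap\{0,s\}|}\,\mu(A,B)\enspace.
\end{equation}
Also $\mu(A,B)=\mu(B,A)$, because $R_u^*=R_{\overline u}$. So $|\mu(A,B)|$ does not change when $A$ or $B$ is translated.

\emph{Vanishing.} Suppose $\mu(A,B)\neq0$. A monomial in the $u_a$ has mean zero unless all its exponents are even. Each monomial of the minor has $n$ factors, whose indices add up to $\sigma(A)+\sigma(B)$. Hence $n$ is even and $\sigma(A)=\sigma(B)$. It follows that $B$ is a translate of $A$, except possibly when both are planes. In that case translate both so that they are subgroups, and suppose there is $s\in A\setminus B$. Then $A+s=A$, and $L_s$ is a complex structure on the span of the $e_a$ with $a\in A$, so $\varepsilon(s,A)=1$. Now \eqref{shift} reads $\mu(A,B)=-\mu(A,B)$, a contradiction.

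\emph{Principal minors.} On $S^7$ the means of $u_a^2$, $u_a^4$ and $u_a^2u_b^2$, for $a\ne b$, are $\frac18$, $\frac3{80}$ and $\frac1{80}$. The principal submatrix on $A$ is $u_0\Id+K$, where $K$ is skew-symmetric and $K_{ab}=\pm u_{a+b}$ for $a\neq b$. Complementary principal minors of $R_u\in\mathrm{SO}(8)$ are equal, so $n=8,6$ reduce to $n=0,2$. Three determinants remain.

If $A=\{a,b\}$, the minor is $u_0^2+u_{a+b}^2$, with mean $\frac14$.

If $A$ is a plane, we may take it to be a subgroup: translation preserves $|\mu(A,A)|$, and $\det(u_0\Id+K)\ge0$. The $e_a$ with $a\in A$ then span a quaternion subalgebra, and the submatrix represents right multiplication by the projection of $u$ to this subalgebra. The minor is $(\sum_{a\in A}u_a^2)^2$, with mean $\frac{4\cdot3+12}{80}=\frac3{10}$.

If $n=4$ and $A$ is not a plane, the six entries $K_{ab}$ with $a<b$ are, up to sign, six distinct coordinates other than $u_0$. The minor is $u_0^4+u_0^2\sum_{a<b}K_{ab}^2+\Pf(K)^2$, and the Pfaffian consists of three monomials in disjoint pairs of variables. The mean is $\frac{3+6+3}{80}=\frac3{20}$.
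\end{proof}

Formulas~\eqref{expansion} and~\eqref{lambda} now give the remaining columns of Table~\ref{terms}, and so:

\begin{co}\label{count}
The form $\Phi$ has $2+224+28+448=702$ non-zero coefficients. They are integers with greatest common divisor $1$, and the coefficient of $dx_G$ is $-14$.
\end{co}

\begin{re}
Formula~\eqref{shift} also determines all the signs. For example, take $B=\{0,1,2,4\}$ and $A=B+7=\{3,5,6,7\}$. Then $L_7e_B=h\wedge(-g)\wedge f\wedge(-k)=e_A$, so $\mu(A,B)=-\mu(B,B)=-\frac3{20}$. Since $\eta(A)=-1$, the coefficient of $dx_B\wedge dy_B$ is $-1$. This is the entry $1235\,1'2'3'5'$ of \cite[Table 2]{PP}.
\end{re}

\section{The main formula}\label{main}

Let $M^{16}$ be a Riemannian manifold with a $\Spin$-structure, that is, with a subbundle of $\mathrm{End}(TM)$ having local frames of nine anticommuting symmetric involutions. Such frames are orthonormal for $\frac1{16}\tr(SS')$, so any two of them give conjugate matrices $\psi$, and the forms $\tau_n(\psi)$ are global.

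The Clifford algebra on nine anticommuting generators of square $1$ is the sum of two copies of the algebra of real $16\times16$ matrices, and its two irreducible modules differ by the sign of the generators \cite{Ha}. Hence at each point there is an isometry $T_pM\to\OO^2$ carrying a given frame to $\pm(\I_0,\dots,\I_8)$. The canonical form of $M$ at $p$ is the pull-back of $\Phi$ by such an isometry. The theorem shows in particular that it does not depend on the choices.

\begin{te}
The only positive constant for which the $702$ non-zero coefficients of \eqref{berger} are coprime integers is $c=110880/\pi^4$. With this constant, on $\RR^{16}$ and on every Riemannian manifold with a $\Spin$-structure,
\[
\det(tI-\psi)=t^9+360\,\Phi\,t^5+\tau_8(\psi)\,t\enspace.
\]
\end{te}

\begin{proof}
The first assertion follows from Corollary~\ref{count}, since no other positive multiple of a primitive integer vector is a primitive integer vector.

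On $\RR^{16}$, Proposition~\ref{tau} gives the shape of the polynomial. The form $\tau_4(\psi)-360\,\Phi$ is invariant, and by Proposition~\ref{tau} and Corollary~\ref{count} its restriction to $l_0$ is
\[
(-5040+360\cdot14)\,dx_G=0\enspace.
\]
By Corollary~\ref{unique} it vanishes. Finally, a common change of sign of the involutions does not affect $\psi$, so the isometries $T_pM\to\OO^2$ carry the identity to every point of $M$.
\end{proof}

\end{document}
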